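\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Cv}{Cv}

\title{Generic convergence in cooperative systems\\ without irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirsch's generic convergence theorem says that almost every precompact orbit of an irreducible cooperative system approaches the set of equilibria. We determine what happens without irreducibility. The statement itself fails: for a smooth cooperative system, every orbit in an open set can accumulate on a copy of a prescribed chaotic set. It becomes true if the equilibria are nondegenerate: almost every precompact orbit of a $C^1$ cooperative system on $\R^n$ or $\R^n_+$ then converges to a sink. Without any assumption on the equilibria it holds in a time-averaged form, also for delay and reaction--diffusion systems. In particular, all physical measures are carried by equilibria.
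\end{abstract}

\section{Introduction}

A $C^1$ system $\dot x=F(x)$ on a convex subset of $\R^n$ is \emph{cooperative} if $\partial_jF_i\ge0$ for $i\ne j$. Its solutions then preserve the coordinatewise order. It is \emph{irreducible} if $DF(x)$ is an irreducible matrix for every $x$. In that case the flow is strongly monotone.

\paragraph{Known results.}
Hirsch \cite{H85} proved that almost every precompact forward orbit of an irreducible cooperative system approaches the set $E$ of equilibria. This theorem was extended and sharpened by Hirsch \cite{H88}, Pol\'a\v cik \cite{P}, Smith and Thieme \cite{ST}, Enciso, Hirsch and Smith \cite{EHS}, and Yi and Zou \cite{YZ}. Wang and Yao \cite{WY} excluded observable chaos in smooth strongly monotone systems. All these results assume a strong form of monotonicity. The main tool for semiflows is the limit set dichotomy, and Sontag and Wang \cite{SW} showed that it fails for general cooperative systems.

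Much less is known under monotonicity alone. There are convergence theorems in the plane \cite{H82} and for systems with a unique equilibrium \cite{J}. There are no chaotic attracting sets \cite{H19}. Lemmens, van Gaans and van Imhoff \cite{LGI} proved Hirsch's conjecture that a monotone homeomorphism of a connected open set with dense periodic points is periodic, and Hirsch \cite{H18} treated flows. These last results exclude particular forms of chaos, but they do not say what a typical orbit does. That question is the motivation of \cite{LGI}. We address it for cooperative systems in continuous time. It does not reduce to the irreducible case by a block decomposition, because the zero pattern of $DF(x)$ can vary with $x$.

\paragraph{New results.}
Write $x\ll y$ if $y-x$ is interior to the positive cone, and $x<y$ if $x\le y$ and $x\ne y$. Call a set \emph{unordered} if it contains no pair $x\ll y$, and \emph{thin} if it is a countable union of unordered sets. The closure of an unordered set is unordered. In $\R^n$ an unordered set lies in a Lipschitz graph over the hyperplane orthogonal to $\one=(1,\dots,1)$. So thin sets are Lebesgue null, meagre, and of Hausdorff dimension at most $n-1$. A \emph{sink} is an equilibrium at which all eigenvalues of $DF$ have negative real part.

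\begin{maintheorem}\label{A}
Let $\Omega$ be convex, and either open in $\R^n$ or relatively open in $\R^n_+=[0,\infty)^n$. Let $F\colon\Omega\to\R^n$ be $C^1$ and cooperative. In the second case assume that $F_i(x)\ge0$ when $x_i=0$. Suppose that $\det DF(p)\neq0$ at every equilibrium $p$. Then, apart from a thin set of initial values, every forward orbit with compact closure in $\Omega$ converges to a sink.
\end{maintheorem}

If all forward orbits have compact closure in $\Omega$, the basins of the sinks therefore form an open dense set of full measure. For \emph{any} $C^1$ cooperative $F$ on an open convex set, Sard's theorem shows that Theorem~\ref{A} applies to $F+c$ for almost every constant $c\in\R^n$.

The second theorem needs no smoothness and no assumption on the equilibria. Let $Y=Y_1\times\dots\times Y_n$ be a product of separable Banach spaces, each ordered by a closed pointed convex cone with nonempty interior. Let $\Phi$ be a continuous monotone semiflow on a set $X\subseteq Y$, all of whose orbits have compact closure in $X$. We assume:
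\begin{enumerate}
\item[(H)] If $x\le y$, then for each $i$ either $(\Phi_tx)_i=(\Phi_ty)_i$ for all large $t$, or $(\Phi_tx)_i\ll(\Phi_ty)_i$ for all large $t$.
\end{enumerate}
This holds automatically for cooperative ordinary, delay and reaction--diffusion systems, with $X$ the set of initial values whose orbit has compact closure in the state space (Section~\ref{ss:H}). Put
\[
D_T(x)=\frac1T\int_0^T\min\{1,\dist(\Phi_tx,E)\}\,dt .
\]

\begin{maintheorem}\label{B}
Under these assumptions:
\begin{enumerate}[(a)]
\item $\liminf_{T\to\infty}D_T(x)=0$ for all $x$ outside a thin set;
\item $\lim_{T\to\infty}\int_XD_T\,d\mu=0$ for every finite Borel measure $\mu$ on $X$ that vanishes on relatively closed unordered sets.
\end{enumerate}
\end{maintheorem}

An unordered set meets each line of direction $u\gg0$ at most once. Hence (b) applies to absolutely continuous measures in $\R^n$, and to nondegenerate Gaussian measures on $Y$ (take $u$ in the Cameron--Martin space). By (a), if the time averages of a non-thin set of points converge to a measure $\nu$, then $\nu(E)=1$. In particular every physical measure is carried by equilibria.

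The third theorem shows that Hirsch's theorem, as stated, is false without irreducibility.

\begin{maintheorem}\label{C}
\begin{enumerate}[(a)]
\item Let $\Lambda$ be the $\omega$-limit set of a bounded forward orbit of any $C^\infty$ vector field on $\R^m$. There is a $C^\infty$ cooperative system on $\R^{m+7}$, with all forward orbits bounded, and a nonempty open set of points $x$ for each of which $\omega(x)$ contains an affine copy of $\Lambda$ with its given flow.
\item The cubic system
\begin{equation}\label{cube}
\begin{aligned}
\dot x_i&=x_i(1-x_i)(2x_{i-1}-1)+u(1-x_i)^2-(1-v)x_i^2\qquad(i\in\mathbb Z/6),\\
\dot u&=-u/2,\qquad \dot v=(1-v)/2
\end{aligned}
\end{equation}
is cooperative on the forward invariant cube $[0,1]^8$ and has $65$ equilibria, all hyperbolic. For a nonempty open set of initial values the solution does not approach $E$.
\end{enumerate}
\end{maintheorem}

By (a), nondegeneracy cannot be dropped from Theorem~\ref{A}, and Theorem~\ref{B} cannot be improved to convergence of typical orbits to $E$. By (b), the orthant in Theorem~\ref{A} cannot be replaced by a closed box. Some hypothesis such as (H) is needed in Theorem~\ref{B}, as rotation about the axis of a circular cone shows. We do not decide whether $D_T\to0$ almost everywhere.

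\paragraph{Method.}
If $x\ll y$, the two orbits stay ordered after small shifts of time. This observation underlies Hirsch's colimiting principle \cite{H88}. We push the shift as far as possible, in the spirit of the sliding method \cite{BN}. A coordinate that obstructs further sliding must be monotone in time, and this gives Theorem~\ref{B}. For Theorem~\ref{A} we show that when a whole ordered interval of orbits passes from one equilibrium to another, it descends in a certain partial order on $E$. An induction on the number of convergent coordinates then gives convergence.

We use the maximum norm on $\R^n$. For an index set $J$, $x_J$ and $A_{JJ}$ denote the corresponding subvector and principal submatrix. A \emph{Metzler} matrix has nonnegative off-diagonal entries. An \emph{entire} solution is one defined for all $t\in\R$.

\section{Sliding, and the proof of Theorem \ref{B}}

A point is \emph{recurrent} if it lies in its own $\omega$-limit set.

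\begin{lemma}\label{slide}
Let $(y,z)$ be recurrent for $\Phi\times\Phi$. Suppose that for some $\delta>0$ we have $\Phi_ay\le\Phi_bz$ for all $a,b\in[0,\delta]$. Then $\Phi_ay\le\Phi_bz$ for all $a,b\ge0$.
\end{lemma}

\begin{proof}
Write $y(t)=\Phi_ty$ and $z(t)=\Phi_tz$. Let
\[
d=\sup\{c\ge 0: y(\tau)\le z\text{ for all }\tau\in[0,c]\}\ge\delta,
\]
and suppose $d<\infty$. Then $y(t+\tau)\le z(t)$ for $t\ge0$ and $\tau\in[0,d]$. Let $J$ be the set of $j$ such that $y_j(t+d)=z_j(t)$ for all large $t$.

For $j\in J$ and large $t$ we have $y_j(t+\tau)\le y_j(t+d)$ for all $\tau\in[0,d]$. Thus $y_j$ is eventually nondecreasing. Having precompact range, it converges, and $z_j$ has the same limit. By recurrence, $y_j(t)$ and $z_j(t)$ equal this limit for all $t\ge0$.

By (H) there is $t_0$ with $y_i(t_0+d)\ll z_i(t_0)$ for all $i\notin J$. Hence $y(t_0+\tau)\le z(t_0)$ for all $\tau$ near $d$. Monotonicity gives the same inequality at all later times, and recurrence then gives $y(\tau)\le z$. This contradicts the definition of $d$.

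So $y(\tau)\le z$ for all $\tau\ge0$. Symmetrically, $y\le z(\tau)$ for all $\tau\ge0$. The lemma follows by monotonicity.
\end{proof}

By the Hahn--Banach theorem and separability, there are continuous positive linear functionals $\ell_1,\ell_2,\dots$ that separate the points of $Y$. Fix an increasing homeomorphism $\theta\colon\R\to(0,1)$ and set
\[
g(x)=\sum_{m\ge1}2^{-m}\osc_{0\le t\le1}\theta\bigl(\ell_m(\Phi_tx)\bigr),
\qquad G_T(x)=\frac1T\int_0^Tg(\Phi_tx)\,dt,
\]
where $\osc$ is the maximum minus the minimum. The function $g\colon X\to[0,1]$ is continuous and vanishes exactly on $E$.

\begin{lemma}\label{key}
If $x^1\ll x^2\ll\dots\ll x^N$ in $X$, then $\limsup_{T\to\infty}\sum_{k=1}^NG_T(x^k)\le1$.
\end{lemma}

\begin{proof}
Let $Z\subseteq X^N$ be the compact orbit closure of $(x^1,\dots,x^N)$. For some $\delta>0$ the inequalities $\Phi_ay^k\le\Phi_by^{k+1}$, $a,b\in[0,\delta]$, hold at $(y^k)=(x^k)$. Hence they hold throughout $Z$.

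Choose times $T$ realizing the upper limit, along which the time averages of the orbit converge to an invariant probability measure $\nu$ on $Z$. By Poincar\'e's theorem, $\nu$-almost every $(y^1,\dots,y^N)$ is recurrent. For such a point and each $m$, Lemma~\ref{slide} shows that the ranges of the $N$ functions $t\mapsto\theta(\ell_m(\Phi_ty^k))$ are subintervals of $(0,1)$ with disjoint interiors. Thus $\sum_kg(y^k)\le1$. Now integrate with respect to $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
A set with no $\ll$-chain of $N$ points is a finite union of unordered sets: group its points by the length of the longest chain ending there. Also, for fixed $x$, if $G_{T_j}(x)\to0$ then $D_{T_j}(x)\to0$. Indeed, on the compact orbit closure of $x$, the function $g$ is bounded away from zero outside any neighbourhood of $E$.

(a) By Lemma~\ref{key}, the set where $\liminf G_T>1/N$ has no chain of $N$ points. Take the union over $N$.

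(b) Let $T_j\to\infty$. After passing to a subsequence, $G_{T_j}$ converges weakly in $L^2(\mu)$ to some $G\ge0$. By Mazur's lemma there are convex combinations $C_j$ of $\{G_{T_i}:i\ge j\}$ that converge to $G$ pointwise on a set $X'$ of full measure. Lemma~\ref{key} gives $\sum_kG(x^k)\le1$ for every finite chain in $X'$. As in (a), $\{x\in X':G(x)>0\}$ is thin, hence $\mu$-null. It follows that $\int G_T\,d\mu\to0$ as $T\to\infty$.

So every sequence $T_j\to\infty$ has a subsequence along which $G_{T_j}$, and hence $D_{T_j}$, tends to $0$ almost everywhere. Dominated convergence finishes the proof.
\end{proof}

\subsection{Systems that satisfy (H)}\label{ss:H}

\emph{Ordinary differential equations.} The difference $w=z-y$ of two solutions of a $C^1$ cooperative system on a convex set satisfies
\begin{equation}\label{lin}
\dot w=A(t)w,\qquad A(t)=\int_0^1DF\bigl(y(t)+\lambda w(t)\bigr)\,d\lambda ,
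\end{equation}
and $A(t)$ is Metzler. So the inequality $w\ge0$ persists, and then $\dot w_i\ge A_{ii}w_i$. Hence \emph{between ordered solutions, a strict inequality in one coordinate persists for all later times}. This gives (H).

\emph{Delay equations.} Consider $\dot x(t)=f(x_t)$, where $f\colon C([-r,0],\R^n)\to\R^n$ is Lipschitz on bounded sets and $f_i(\varphi)\le f_i(\psi)$ whenever $\varphi\le\psi$ and $\varphi_i(0)=\psi_i(0)$. The case $r=0$ covers Lipschitz ordinary equations. The semiflow is monotone \cite[Ch.~5]{S}. For solutions $y\le z$ and $w=z-y$, put $\varphi=\min\{z_t,\,y_t+w_i(t)e_i\}$. Then $f_i(z_t)\ge f_i(\varphi)\ge f_i(y_t)-Lw_i(t)$. So $\dot w_i\ge-Lw_i$, and (H) holds with $Y_i=C[-r,0]$.

\emph{Reaction--diffusion systems.} Consider $\partial_tu_i=d_i\Delta u_i+f_i(x,u)$ on a smooth bounded connected domain $D$, with Neumann boundary conditions, $d_i>0$, and $f$ smooth and cooperative in $u$. The semiflow is monotone \cite[Ch.~7]{S}. The difference of two ordered bounded solutions satisfies $(\partial_t-d_i\Delta+L)w_i\ge0$. The strong maximum principle and Hopf's lemma give (H) with $Y_i=C(\overline D)$.

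\section{Transitions between equilibria}

In this section and the next, the hypotheses of Theorem~\ref{A} hold. We fix a compact set $K\subseteq\Omega$ and consider only solutions and equilibria in $K$. There are finitely many such equilibria. If $\Omega$ is open in $\R^n$, translate so that $K\subseteq(0,\infty)^n$ and replace $\Omega$ by $\Omega\cap(0,\infty)^n$. Thus we may assume that $\Omega$ is relatively open in $\R^n_+$.

Let $p$ be an equilibrium. Its \emph{classes} are the strongly connected components $B\subseteq\{1,\dots,n\}$ of the directed graph of $DF(p)$. The Perron root of $DF(p)_{BB}$, that is, its largest real eigenvalue, is an eigenvalue of $DF(p)$ and so is nonzero. Call $B$ \emph{unstable} if this root is positive. Let $U=U(p)$ be the union of the unstable classes, and let $S$ be its complement. Then $DF(p)_{SS}$ is Hurwitz, and $p$ is a sink exactly when $U(p)=\emptyset$.

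By Perron--Frobenius theory there are strictly positive row vectors $\ell_B$ (for $B$ unstable) and $\ell_S$, and a constant $c>0$, such that
\[
\ell_B\,DF(x)_{BB}\ge c\,\ell_B,\qquad \ell_S\,DF(x)_{SS}\le-c\,\ell_S
\]
for all $x$ near $p$. A \emph{small box} at $p$ is a set $N=\{x\in\R^n_+:|x-p|\le\eta\}\subseteq\Omega$ on which these inequalities hold, the positive entries of $DF(p)$ stay positive, and $p$ is the only equilibrium. Let $w$ be the difference of two solutions. From \eqref{lin} we obtain two facts.
\begin{enumerate}
\item[(L1)] While both solutions are in $N$ and $w\ge0$, we have $\frac{d}{dt}\ell_Bw_B\ge c\,\ell_Bw_B$ for each unstable class $B$.
\item[(L2)] Suppose both solutions are in $N$ for all $t\le t_0$. If $w_U\ge0$ on $(-\infty,t_0]$, then $w\ge0$ there. If $w_U\to0$ as $t\to-\infty$, then $w\to0$ as $t\to-\infty$.
\end{enumerate}
For (L2), use the formula $w_S(t)=\int_{-\infty}^tM(t,\tau)A_{SU}(\tau)w_U(\tau)\,d\tau$. Here $A_{SU}\ge0$, and the propagator $M$ of $A_{SS}$ is nonnegative with norm $O(e^{-c(t-\tau)})$.

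\begin{lemma}\label{oneside}
Let $z$ be a nonconstant entire solution that lies in a small box at $p$ for $t\le0$ and satisfies $z\ge p$. Then $z(-\infty)=p$, the limit $q=z(+\infty)$ exists, and $p\le z\le q$. Moreover $q_i=p_i$ for all $i\in U(q)$. The same holds with the inequalities reversed.
\end{lemma}

\begin{proof}
Put $w=z-p$. By (L1) and (L2), $w(-\infty)=0$. Let $B$ be an unstable class of $p$. For $t\le0$ we have $\dot w_B\ge A^0w_B$ with a fixed irreducible Metzler matrix $A^0$. So $w_B(t)\ge e^{A^0}w_B(t-1)$, and all entries of $e^{A^0}$ are positive. On the other hand, (L1) gives $|w_B(t-L)|\le Ce^{-cL}|w_B(t-1)|$ for $L\ge1$. Hence there is $L_0$ such that $w_U(t-L)\le w_U(t)$ for all $t\le0$ and $L\ge L_0$.

Apply (L2) to $z$ and $z(\cdot-L)$. It gives $z(t-L)\le z(t)$ for $t\le0$, and so for all $t$. Therefore $z(t)\le\liminf_{\tau\to\infty}z(\tau)$ coordinatewise, for every $t$. Thus $z$ converges to an equilibrium $q$, and $z\le q$.

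If $q_i>p_i$, then $q_i-z_i(t)$ is positive for very negative $t$, and hence for all $t$. Since $q-z\ge0$ tends to zero, (L1) at $q$ shows that $i\notin U(q)$. The reversed case is identical.
\end{proof}

The next lemma says that coordinates which do not move cannot change their stability, except on the boundary of the orthant.

\begin{lemma}\label{rigid}
Let $a\le b$ in $\Omega$ with $a_J=b_J$ and $F_J(a)=F_J(b)$. Then $\partial_jF_i(a)=\partial_jF_i(b)$ for all $i,j\in J$ with $a_j>0$.
\end{lemma}

\begin{proof}
By cooperativity, $h\mapsto F_i(b+he_j)-F_i(a+he_j)$ is nonnegative for small $h$ of either sign. It vanishes at $h=0$, so its derivative vanishes there.
\end{proof}

Put $U^+(p)=\{i\in U(p):p_i>0\}$. This is a union of classes. Indeed, if $p_i=0<p_j$, then $h\mapsto F_i(p+he_j)$ has a local minimum at $0$, so $\partial_jF_i(p)=0$. Hence no class contains both zero and positive coordinates of $p$. Define a strict partial order on the equilibria by
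\[
q\prec p\quad\Longleftrightarrow\quad U^+(q)\subsetneq U^+(p),\quad\text{or}\quad U^+(q)=U^+(p)\ \text{ and }\ q>p .
\]

\begin{lemma}\label{transition}
Let $z$ be a nonconstant entire solution with $z(-\infty)=p$ and $z(+\infty)=q$. Suppose that for some index set $J$:
\begin{enumerate}[(i)]
\item $z_J$ is constant;
\item $U(q)\subseteq J$;
\item $\partial_jF_i(p)=\partial_jF_i(q)$ for all $i,j\in J$ with $p_j>0$.
\end{enumerate}
Then $q\prec p$. In particular, $q\prec p$ in both cases of Lemma~\ref{oneside}.
\end{lemma}

\begin{proof}
Let $B\subseteq U^+(q)$ be a class of $q$. Then $B\subseteq J$, $p_B=q_B\gg0$ and $DF(p)_{BB}=DF(q)_{BB}$. So $B$ lies in a single class of $p$, whose Perron root is at least that of $DF(q)_{BB}$. Thus $U^+(q)\subseteq U^+(p)\cap J$. If $U^+(p)\not\subseteq J$ we are done.

Otherwise $z-p$ vanishes on $U^+(p)$. It is nonnegative on the rest of $U(p)$, because $p$ vanishes there. By (L2), $z\ge p$, and Lemma~\ref{oneside} gives $q>p$. Again $q\prec p$.

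For the last assertion take $J=\{j:p_j=q_j\}$ and apply Lemma~\ref{rigid} to $p$ and $q$.
\end{proof}

\begin{lemma}\label{cascade}
Let $y^k$ be solutions on $[0,\infty)$ and let $T_k\ge0$. Suppose that $y^k(0)\to p\in E$ and $y^k(T_k)\to\zeta\ne p$. Suppose also that for every $L>0$,
\[
y^k\ge p-o(1)\one\quad\text{uniformly on }[0,T_k+L]\text{ as }k\to\infty .
\]
Then the solution starting at $\zeta$ converges to an equilibrium $q\prec p$. The same holds under the bound $y^k\le p+o(1)\one$.
\end{lemma}

\begin{proof}
We use induction on $p$ with respect to $\prec$, and pass to subsequences freely. Take a small box at $p$ of radius $\eta<|\zeta-p|$. Let $r_k\le T_k$ be the first time at which $|y^k-p|=\eta$. By continuous dependence $r_k\to\infty$. So $y^k(r_k+\cdot)$ converges locally uniformly to an entire solution $z$ as in Lemma~\ref{oneside}. Its limit $p'=z(+\infty)$ satisfies $p'\prec p$.

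If $T_k-r_k$ has a bounded subsequence, then $\zeta$ lies on $z$ and we are done. Otherwise there are $r_k'\in[r_k,T_k]$ with $y^k(r_k')\to p'$. We claim that for every $L$,
\begin{equation}\label{barrier}
y^k\ge p'-o(1)\one\quad\text{uniformly on }[r_k',T_k+L].
\end{equation}
Given this, either $\zeta=p'$, or the induction hypothesis applies to $y^k(r_k'+\cdot)$ and $p'$. Both cases give the result.

Let $I=\{i:p_i'\ne p_i\}$. Outside $I$, \eqref{barrier} holds by assumption. Since $I\cap U(p')=\emptyset$, the Metzler matrix $DF(p')_{II}$ is Hurwitz. So there is $v\ge0$ with support $I$ such that $F_I(p'-\eps v)\gg0$ for all small $\eps>0$. Form $b\in\Omega$ from $p'-\eps v$ by slightly decreasing its positive coordinates outside $I$, keeping $F_I(b)\gg0$.

For large $k$ we have $y^k_j\ge b_j$ on $[0,T_k+L]$ for $j\notin I$, and $y^k_I(r_k')\gg b_I$. At a first time in $[r_k',T_k+L]$ with $y^k_i=b_i$ for some $i\in I$, cooperativity would give $\dot y^k_i\ge F_i(b)>0$, which is impossible. Letting $\eps\to0$ proves \eqref{barrier}.

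In the reversed case use $p'+\eps v$ and slightly increase the coordinates outside $I$.
\end{proof}

\section{Proof of Theorem \ref{A}}

A \emph{band} is a family $x=(x^s)$ of solutions $[0,\infty)\to K$, indexed by the rationals in a nonempty open interval, such that for all $s<s'$ there is $\delta>0$ with
\begin{equation}\label{band}
x^s(t)\le x^{s'}(t')\qquad\text{whenever }|t-t'|\le\delta .
\end{equation}
This condition holds if $x^s(0)\ll x^{s'}(0)$. We use the following terms.
\begin{itemize}
\item A \emph{sub-band} is the restriction of a band to a nonempty open subinterval.
\item A \emph{limit} of $x$ is a family $z^s=\lim_kx^s(t_k+\cdot)$, where $t_k\to\infty$ and the convergence is locally uniform. By a diagonal argument, every sequence $t_k\to\infty$ has a subsequence that gives a limit. A limit consists of entire solutions and satisfies \eqref{band} on all of $\R$, so it is again a band.
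\item A band is \emph{good} if two members with different indices converge to the same point as $t\to\infty$. All members between them then converge to that point too. Otherwise the band is \emph{bad}. Sub-bands of a bad band are bad.
\item An equilibrium $p$ is a \emph{plateau} of $x$ if $x^s(t_k)\to p$ and $x^{s'}(t_k)\to p$ for some $s<s'$ and $t_k\to\infty$.
\end{itemize}
If two members of a limit of $x$ converge to $q$, then $q$ is a plateau of $x$. This is because the $\omega$-limit set of a pair is closed.

We shall prove that every band is good.

\begin{lemma}\label{plateau}
\begin{enumerate}[(a)]
\item A band $z$ with $z^s(t)\le z^{s'}(t')$ for all $s<s'$ and all $t,t'\ge0$ is good.
\item Every band has a plateau.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\sigma$ in the index interval, $e_\sigma=\lim_{s\uparrow\sigma}z^s(t)$ is independent of $t$. As a limit of solutions, it is an equilibrium. There are finitely many equilibria, so $e_\sigma=e_{\sigma'}$ for some $\sigma<\sigma'$. Then $z^s\equiv e_\sigma$ for $\sigma<s<\sigma'$.

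(b) Regard $(x^s(0))_s$ as a point of a countable power of $K$. Its $\omega$-limit set under the product semiflow contains a minimal set, and hence a recurrent point. By Lemma~\ref{slide}, the corresponding limit of $x$ satisfies (a).
\end{proof}

\begin{lemma}\label{inherit}
If $x$ is bad, then some limit of $x$ has a bad sub-band.
\end{lemma}

\begin{proof}
Suppose that all sub-bands of all limits of $x$ are good. Let $p$ be a $\prec$-minimal plateau of $x$. Say $x^s(t_k)\to p$ for all indices $s$ in an open interval $\Sigma$. We shall reach a contradiction by finding a plateau $q\prec p$.

Fix indices $a<m<b$ in $\Sigma$. Since $x$ is bad, $x^a$ and $x^b$ do not both converge to $p$. So there is a small box $N$ at $p$, of radius $\eta$, such that for all large $k$ there is a first time $T_k>t_k$ with
\[
\max\{|x^a(T_k)-p|,\ |x^b(T_k)-p|\}=\eta .
\]
For $a\le s\le b$, the solution $x^s$ lies in $N$ during $[t_k,T_k]$.

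\smallskip
\emph{Case 1: for every $L>0$, $x^m\to p$ uniformly on $[t_k,T_k+L]$.}
Let $z$ be a limit of $x$ along a subsequence of $(T_k)$. Then $z^a(0)\le p\le z^b(0)$, and at least one of $z^a(0)$, $z^b(0)$ differs from $p$.

Suppose $z^b(0)\ne p$. For each $s>b$ in $\Sigma$ we have $z^s(0)\ne p$ and $x^s\ge x^m$. Lemma~\ref{cascade}, applied to $x^s(t_k+\cdot)$, shows that $z^s$ converges to some $q_s\prec p$. Two of the $q_s$ coincide, and their common value is the required plateau. If $z^a(0)\neq p$, use the indices $s<a$ and the reversed form of Lemma~\ref{cascade}.

\smallskip
\emph{Case 2: for some $L>0$ there are, along a subsequence, times $r_k\in[t_k,T_k+L]$ such that $x^m(r_k)$ converges to a point other than $p$.}
By continuous dependence $r_k-t_k\to\infty$. Let $z$ be a limit of $x$ along a subsequence of $(r_k)$. Then $z^s(t)\in N$ for $a\le s\le b$ and $t\le-L$. By (L1) and (L2), $z^b-z^a\to0$ as $t\to-\infty$. For $a<s<b$, \eqref{band} gives $\delta>0$ with
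\[
|z^s(t+\tau)-z^s(t)|\le|z^b(t)-z^a(t)|\qquad(|\tau|\le\delta).
\]
So every $\alpha$-limit point of $z^s$ is an equilibrium in $N$. That is, $z^s(-\infty)=p$.

Since $z^m(0)\ne p$ and $z^s(0)$ is monotone in $s$, the solution $z^s$ is nonconstant for all $s\in(a,m)$ or for all $s\in(m,b)$. That sub-band is good. So it contains three indices $s_1<s<s_2$ whose solutions converge to one equilibrium $q$, which is a plateau of $x$. We check the hypotheses of Lemma~\ref{transition} for $z^s$ and
\[
J=\{j:z^{s_1}_j\equiv z^{s_2}_j\text{ on }\R\}.
\]
For some $\delta>0$,
\[
z^{s_1}(t)\le z^s(t+\tau)\le z^{s_2}(t)\qquad(t\in\R,\ |\tau|\le\delta).
\]
Hence $z^s_J$ is constant and equal to $z^{s_1}_J$. This gives (i), and shows that $F_J$ vanishes along both solutions.

The difference $z^{s_2}-z^{s_1}\ge0$ tends to zero as $t\to\infty$, and its coordinates outside $J$ are eventually positive. So (L1) at $q$ gives (ii).

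Finally, let $i,j\in J$ with $p_j>0$. Lemma~\ref{rigid} gives $\partial_jF_i(z^s(t+\tau))=\partial_jF_i(z^{s_1}(t))$ for $|\tau|\le\delta$. So $\partial_jF_i$ is locally constant, hence constant, along $z^s$. This gives (iii). Thus $q\prec p$.
\end{proof}

\begin{proposition}\label{good}
Every band is good.
\end{proposition}

\begin{proof}
For a band $x$, let $\Fr(x)$ be the set of $i$ for which $x_i^s(t)$ is independent of $s$ and $t$. Let $\Cv(x)\supseteq\Fr(x)$ be the set of $i$ for which $\lim_{t\to\infty}x^s_i(t)$ exists for all $s$ and is independent of $s$.

Suppose that bad bands exist, and choose a bad band $x$ that maximizes $|\Fr(x)|+|\Cv(x)|$. By Lemma~\ref{inherit}, some limit of $x$ has a bad sub-band $z$. For every sub-band $z'$ of $z$ we have
\[
\Fr(x)\subseteq\Cv(x)\subseteq\Fr(z')\subseteq\Cv(z').
\]
Since $z'$ is bad, maximality forces all four sets to be equal. Call this set $J$.

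Fix indices $s<s'$ of $z$. Let $P$ be the set of $\tau\ge0$ such that $x^s(t+\tau)\le x^{s'}(t)$ for some $t$, and hence for all larger $t$. Put $d=\sup\{c:[0,c]\subseteq P\}>0$, and suppose $d<\infty$. Passing to the limit gives
\begin{equation}\label{shift}
z^s(t+\tau)\le z^{s'}(t)\qquad(t\in\R,\ 0\le\tau\le d).
\end{equation}

Assume that $z_i^s(\cdot+d)\equiv z^{s'}_i$ for some $i\notin J$. Then \eqref{shift} shows that $z^s_i$ is nondecreasing. So $z_i^s$ and $z_i^{s'}$ converge to the same limit. Thus $i\in\Cv(z')$ for the sub-band $z'$ indexed by $(s,s')$, which is impossible.

Strict inequalities persist, so there is a time $t$ with $z^s_i(t+d)<z_i^{s'}(t)$ for all $i\notin J$. As $z$ comes from a limit of $x$, there is also a time $t$ with $x^s_i(t+d)<x_i^{s'}(t)$ for all $i\notin J$. The coordinates in $J=\Fr(x)$ do not depend on the index or on time. Hence $P$ contains a neighbourhood of $d$, a contradiction.

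So $d=\infty$, and $z^s(t+\tau)\le z^{s'}(t)$ for all $t$ and all $\tau\ge0$. The same argument with the shift placed on $x^{s'}$ gives $z^s(t)\le z^{s'}(t+\tau)$ for all $\tau\ge0$; there a touching coordinate of $z^{s'}$ would be nonincreasing. By Lemma~\ref{plateau}(a), $z$ is good. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The set $\Omega$ has a countable exhaustion by compact sets $K$. So it suffices to show that the set $Z$ of points whose forward orbit stays in $K$ and does not converge to a sink is thin. The set $Z$ is compact, since basins of sinks are open.

Suppose that $Z$ is not thin. Remove from $Z$ all its thin relatively open subsets. By second countability their union is thin. What remains is a nonempty compact set $Z^*$ in which no nonempty relatively open subset is thin. Each such subset therefore contains a pair $x\ll y$. Hence it contains two closed balls $B_0,B_1$ of $Z^*$ such that every point of $B_0$ is $\ll$ every point of $B_1$.

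Repeating this inside each ball and taking nested intersections, we obtain a $\ll$-chain in $Z$ ordered like $\{0,1\}^{\mathbb N}$ with the lexicographic order. It contains a chain ordered like $\mathbb Q$. The solutions starting on that chain form a band.

By Proposition~\ref{good}, two of these solutions converge to the same equilibrium $q$. Their difference is positive in every coordinate and tends to zero. By (L1), $U(q)=\emptyset$. So $q$ is a sink, contrary to the definition of $Z$.
\end{proof}

\section{The counterexamples}

In both examples, one increasing and one decreasing variable converge while driving the others. Forcing of this kind was used by Sontag and Wang \cite{SW}. Notation in each subsection is independent of the preceding text.

\subsection{Proof of Theorem \ref{C}(a)}

We build two switches that fire infinitely often. For each initial value in an open set, their firing times come arbitrarily close to each other. A simultaneous firing launches the prescribed orbit. All functions below are $C^\infty$.

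\paragraph{The switch.}
Choose:
\begin{itemize}
\item $r$ nonincreasing, zero exactly on $[-3,3]$, with $r'=-1$ outside a compact set;
\item $\varphi$ nondecreasing, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$;
\item $g,h\ge0$ bounded, and positive exactly on $(0,2)$ and on $(-3,\infty)$ respectively;
\item $S$ nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.
\end{itemize}
The switch with input $e(t)$ is the following cooperative system for $Z=(w,\xi)$:
\[
\dot w=e+r(w),\qquad \dot\xi=e+r(\xi)+\varphi(w)g(\xi)-(1-\varphi(w))h(\xi).
\]
Put $Z_*=(-3,-3)$. Fix a large square $Q$, centred at $0$, that is forward invariant whenever $|e|\le1$. For $0<\eps\le1$ the switch has two properties.

\emph{Firing.} With $e=\eps S(t)$ and $Z(0)=Z_*$, there is a first time $D(\eps)$ at which $\xi=1$, and at that time $w\ge0$. Indeed, $w=-3+\int_0^te$ until it reaches $3$, and $w\ge3$ afterwards. Also $\xi\ge-3$ always, and $\dot\xi\le e$ until $\xi$ reaches $0$. So $\xi$ does not reach $0$ before $w$ does. For large $t$ we have $\dot\xi\ge\eps$ as long as $\xi\le3$.

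\emph{Resetting.} Suppose that $e=-\eps$ for a long time, then $-\eps\le e\le0$ for a while, and then $e=0$ for a long time. Then every solution starting in $Q$ ends as close to $Z_*$ as we wish, uniformly. Indeed, the first phase makes $w\le-3$, and this persists. In the last phase $\dot w=r(w)$ and $\dot\xi=r(\xi)-h(\xi)$, so both variables tend to $-3$.

\paragraph{The clock.}
Let $V_0$ be bounded, positive on $(-\infty,0)$ and zero on $[0,\infty)$, with $V_0(a)\le a^2/10$. Let $\psi\colon\R\to[0,1]$ be $1$-periodic, with $\psi(1/2)=1$ and $\psi=0$ within distance $1/3$ of the integers. Given $\kappa_j\in[0,1)$ for $j\ge1$, put
\[
V(a)=V_0(a)\bigl(1-\kappa_j\psi(-1/a)\bigr)\qquad\text{for }-\tfrac1j\le a\le-\tfrac1{j+1},
\]
and $V=V_0$ elsewhere. Since $V_0$ is flat at $0$, the function $V$ is $C^\infty$ for every choice of $(\kappa_j)$.

Let $\dot A=V(A)$ with $A(3)=-1$, and define $\tau_j$ by $A(\tau_j)=-1/j$. The function $-1/A$ has speed at most $1/10$. So the restriction of $A(\tau_j+\cdot)$ to $[-3,3]$ does not depend on the $\kappa$'s. The gap $\tau_{j+1}-\tau_j\ge10$ depends only on $\kappa_j$, and tends to infinity as $\kappa_j\to1$. For $|\theta|\le1$ we can therefore write
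\[
S(t-\tau_j-\theta)=S_{j,\theta}(A(t)),
\]
where $S_{j,\theta}\colon\R\to[0,1]$ is smooth, nondecreasing and independent of the $\kappa$'s.

Let $(\theta_k)_{k\ge1}$ be dense in $[-1,1]$. Choose $\eps_k\in(0,1]$ so small that the series
\[
p=\sum_k\eps_k(S_{3k,0}+S_{3k+2,0}),\qquad
\tilde p=\sum_k\eps_k(S_{3k,\theta_k}+S_{3k+2,0}),\qquad
q=\sum_k2\eps_kS_{3k+1,0}
\]
converge uniformly with all derivatives. The three sums are nondecreasing and agree at $0$. We are still free to make each gap as long as we like.

\paragraph{The system.}
We use Smale's construction \cite{Sm}. Embed $\R^m$ affinely as the hyperplane $\sum y_i=0$ in $\R^{m+1}$, so that the given orbit starts at $0$ and stays in $[-1,1]^{m+1}$. Let $H$ be a compactly supported vector field on $\R^{m+1}$ that agrees with the given field on the closure of this orbit. For large $M$, the bounded field $G(y)=H(y)+M\tanh(\sum y_i)\one$ is cooperative.

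Take $\chi_1,\chi_2\colon\R\to[0,1]$ such that $\chi_1=1$ on $(-\infty,\frac12]$, $\chi_1=0$ on $[1,\infty)$, $\chi_2=0$ on $(-\infty,1]$ and $\chi_2=1$ on $[\frac32,\infty)$. Our system on $\R^{m+7}$ consists of two clocks $\dot a=V(a)$ and $\dot{\tilde a}=V(\tilde a)$, two switches $Z=(w,\xi)$ and $\tilde Z=(\tilde w,\tilde\xi)$ with inputs
\[
e=p(a)-q(\tilde a),\qquad\tilde e=\tilde p(\tilde a)-q(a),
\]
and the equation
\[
\dot y=-\chi_1(\xi)\tanh y+\chi_2(\xi)G(y)+r(y)+M'(\xi-\tilde\xi)\one .
\]
Here $\tanh$ and $r$ act on each coordinate. For large $M'$ the system is cooperative in the variables $(a,Z,-\tilde a,-\tilde Z,y)$. The clocks are bounded in forward time. The terms $r$ then bound first $Z,\tilde Z$ and then $y$.

\paragraph{The limit sets.}
Consider the open set of initial values with $a(0)=A(\alpha)$ and $\tilde a(0)=A(\beta)$ for some $\alpha,\beta\in(0,1)$, and with $Z(0),\tilde Z(0)$ in the interior of $Q$. Each input takes the values $\eps_k$, $-\eps_k$, $0$ in turn. The changes are monotone, and occur within time $2$ of $\tau_{3k}$, $\tau_{3k+1}$, $\tau_{3k+2}$ respectively. The rise from $0$ to $\eps_k$ is a translate of $\eps_kS$. It starts at $\tau_{3k}-\alpha$ for $e$, and at $\tau_{3k}+\theta_k-\beta$ for $\tilde e$. Put
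\[
T_k=\tau_{3k}-\alpha+D(\eps_k),\qquad \tilde T_k=\tau_{3k}+\theta_k-\beta+D(\eps_k).
\]

Choose $\tau_{3k+1}-\tau_{3k}>D(\eps_k)+10$. Let $(w_k,1)$, with $w_k\ge0$, be the point reached in the firing property for $\eps_k$. For $k\ge2$, choose the two gaps preceding $\tau_{3k}$ so long that $Z(T_k)$ and $\tilde Z(\tilde T_k)$ are within $1/k$ of $(w_k,1)$. By resetting and continuous dependence, this can be done uniformly over our open set.

Now fix an initial value in this set. Along a subsequence $\theta_k\to\beta-\alpha$, and so $\tilde T_k-T_k\to0$. Hence the $\omega$-limit set contains a point with $a=\tilde a=0$ and $Z=\tilde Z=(w_*,1)$, where $w_*\ge0$. It also contains the bounded entire solution through this point.

On that solution $e=\tilde e=0$. Boundedness forces $w=\tilde w\equiv w_*$. So $\xi=\tilde\xi$ solves $\dot\xi=g(\xi)$ with $\xi(0)=1$, and increases from $0$ to $2$. For very negative $t$ we have $\dot y=-\tanh y+r(y)$, and boundedness forces $y=0$. This remains true until $t=0$. Afterwards $y$ follows the given orbit with the speed factor $\chi_2(\xi)$, which eventually equals $1$. The $\omega$-limit set therefore contains
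\[
\{a=\tilde a=0,\ Z=\tilde Z=(w_*,2)\}\times\Lambda ,
\]
and on this set the flow is the given one. \qed

\subsection{Proof of Theorem \ref{C}(b)}

Cooperativity and forward invariance of the cube follow by inspection of \eqref{cube}. At an equilibrium $u=0$ and $v=1$. If some $x_i\notin\{0,1\}$, then $x_{i-1}=\frac12$, and so all $x_j=\frac12$. This gives $2^6+1$ equilibria. Besides the double eigenvalue $-\frac12$, the eigenvalues are $\pm1$ when $x\in\{0,1\}^6$, and are half the sixth roots of unity when $x=\frac12\one$. So all equilibria are hyperbolic.

We start solutions at a large time $T_0$, with $u=Pe^{-t/2}$ and $1-v=Re^{-t/2}$, where $P,R\in(1,2)$. Put $z_i=\log\frac{x_i}{1-x_i}$ and $\sigma_i=2x_i-1=\tanh(z_i/2)$. Then
\[
\dot z_i=\sigma_{i-1}+Pe^{-t/2-z_i}-Re^{-t/2+z_i}.
\]
At $z_i=t/2$ we have $\dot z_i\le2e^{-t}<\frac12$, and symmetrically at $z_i=-t/2$. So the region where all $|z_i|<t/2$ is forward invariant, and we work in it.

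From $\frac d{dt}e^{\pm z_i}\le e^{\pm z_i}+2e^{-t/2}$ we get
\begin{equation}\label{speed}
|z_i(t)-z_i(t_0)|\le t-t_0+\log3\qquad(t\ge t_0).
\end{equation}
Suppose next that $\int_{t_0}^{t}(1-\sigma_{i-1})\le C$. Then $\frac d{dt}e^{-z_i}\le-\sigma_{i-1}e^{-z_i}+2e^{-t/2}$ gives
\[
e^{-z_i(t)}\le e^C\bigl(e^{-z_i(t_0)-(t-t_0)}+4e^{-t/2}\bigr).
\]
Together with \eqref{speed} and $z_i<t/2$, this proves the first of the following implications. The second is symmetric.
\begin{equation}\label{rule}
\begin{aligned}
\textstyle\int_{t_0}^t(1-\sigma_{i-1})=O(1)&\ \Longrightarrow\ z_i(t)=\min\{z_i(t_0)+(t-t_0),\ t/2\}+O(1),\\
\textstyle\int_{t_0}^t(1+\sigma_{i-1})=O(1)&\ \Longrightarrow\ z_i(t)=\max\{z_i(t_0)-(t-t_0),\ -t/2\}+O(1).
\end{aligned}
\end{equation}
All implied constants below are absolute.

Suppose that at a large time $T$,
\begin{equation}\label{config}
\begin{aligned}
z_0&>T/4, & z_1&=-\alpha T, & z_2&<-0.49\,T,\\
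z_3&<-T/4, & z_4&=\beta T, & z_5&>0.49\,T,
\end{aligned}
\end{equation}
with $\alpha,\beta\in(0.05,0.1)$. Put $T'=3T/2$ and $a=(1+\alpha)T$. We follow the coordinates around the ring.
\begin{enumerate}
\item By \eqref{speed}, $z_5\ge0.08\,T$ on $[T,1.4\,T]$. So by \eqref{rule}, $z_0\ge T/4-O(1)$ on that interval, and $z_0(1.4\,T)\ge0.65\,T-O(1)$. By \eqref{speed} again, $z_0\ge T/5$ on $[T,T']$.
\item Hence $z_1(t)=t-a+O(1)$ on $[T,T']$. In particular $z_1(T')\ge0.4\,T-O(1)>T'/4$.
\item It follows that $\int_T^a(1+\sigma_1)$ and $\int_a^{T'}(1-\sigma_1)$ are $O(1)$. Since $\alpha>0.02$, \eqref{rule} gives $z_2(a)=-a/2+O(1)$, and then $z_2(t)=t-3a/2+O(1)$ on $[a,T']$. So $z_2(T')=-\alpha T'+O(1)$, and $z_2\le-0.07\,T$ throughout $[T,T']$.
\item Hence $z_3(T')=\max\{z_3(T)-T/2,\,-3T/4\}+O(1)=-T'/2+O(1)$.
\end{enumerate}
The symmetry $z_i\mapsto-z_{i+3}$, which exchanges $P$ and $R$, gives
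\[
z_4(T')<-T'/4,\qquad z_5(T')=\beta T'+O(1),\qquad z_0(T')=T'/2+O(1).
\]
Thus $(z_1,z_2,z_3,z_4,z_5,z_0)$ satisfies \eqref{config} at time $T'$, with $\alpha$ and $\beta$ changed by $O(1/T)$.

Start with \eqref{config} at time $T_0$ and with $\alpha,\beta\in(0.07,0.08)$. These conditions define a nonempty open subset of the cube. The changes in $\alpha$ and $\beta$ over the times $(3/2)^kT_0$ sum to $O(1/T_0)$. So for large $T_0$ the step can be repeated forever. Each $x_i$ then has lower limit $0$ and upper limit $1$. The $\omega$-limit set is connected and is not a point, so it is not contained in the finite set $E$. \qed

\end{document}
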